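\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Quasi-stationary times with a lag and first hitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the representation formula of Manzo and Scoppola for the first hitting time to stopping times that reach quasi-stationarity up to a bounded random time shift. These times can be chosen short exactly when the chain thermalizes before absorption. They give the joint law of the hitting time and the hitting point with an error of optimal order, without reversibility, irreducibility or aperiodicity. We also prove the Aldous--Brown inequality, up to a constant, for non-reversible chains.
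\end{abstract}

\section{Introduction}

The time $\tau_G$ at which a Markov chain first visits a set $G$ should be almost exponential when the chain relaxes outside $G$ much faster than it reaches $G$. The purpose of this paper is to identify the local relaxation time in this statement for a general non-reversible chain, and to obtain an exact formula for the law of $\tau_G$ whose error terms are governed by that time.

The classical theory, which begins with Keilson \cite{Kei}, starts the chain from its invariant measure $\pi$. Aldous \cite{A} proved that the law of $\tau_G/\E_\pi\tau_G$ is within $O(\varepsilon\log(1/\varepsilon))$ of the exponential law when $\varepsilon=\tmix/\E_\pi\tau_G$ is small, $\tmix$ being the mixing time. For reversible chains in continuous time, Aldous and Brown \cite{AB} obtained the stronger bound
\begin{equation}\label{AB}
1-\frac{\trel}{T}\le \frac{\P_\pi(\tau_G>t)}{e^{-t/T}}\le 1 ,
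\end{equation}
where $\trel$ is the relaxation time and $T$ is the mean of $\tau_G$ from the quasi-stationary measure $\mu^*$. This has recently been refined, still under reversibility, in \cite{BHT}.

In metastability one needs other starting measures. The pathwise approach \cite{CGOV} describes a metastable state by two properties: time averages stabilize long before $\tau_G$ (thermalization), and $\tau_G$ is asymptotically exponential. Sufficient conditions for the exponential law have been given in terms of recurrence \cite{FMNS,FMNSS} and of spectral quantities \cite{BG,Mic}. For a different problem, the reduction of a chain with several wells to a Markov chain on the wells, a necessary and sufficient condition is known \cite{LMS}.

Our starting point is the work of Manzo and Scoppola \cite{MS16,MS19}. Let $A$ be the complement of $G$, suppose that the transition matrix restricted to $A$ is primitive, and let $\lambda=1-1/T$ be its Perron eigenvalue. They call $\tau^\alpha_*$ a \emph{conditionally strong quasi-stationary time} (CSQST) for the chain $X^\alpha$ started from $\alpha$ if
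\begin{equation}\label{CSQST}
\P(X^\alpha_t=y,\ \tau^\alpha_*=t)=\mu^*(y)\,\P(\tau^\alpha_*=t<\tau^\alpha_G),\qquad y\in A,\ t\ge0 .
\end{equation}
They construct a minimal CSQST and prove for it the representation formula
\begin{equation}\label{MS}
\P(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}\big(1-\tilde s^\alpha(t)\big)+\P(\tau^\alpha_*\wedge\tau^\alpha_G>t).
\end{equation}
Here $\delta_\alpha$ is a deterministic time shift and $\tilde s^\alpha$ is the separation
\[
\tilde s^\alpha(t)=\sup_{y\in A}s^\alpha(t,y),\qquad
s^\alpha(t,y)=1-\frac{\P(X^\alpha_t=y)}{\lambda^{t+\delta_\alpha}\mu^*(y)} .
\]
In \cite{MS19} they deduce the exponential law when $R_*:=\sup_\alpha\E(\tau^\alpha_*\wedge\tau^\alpha_G)$ is small compared with $T$. The first problem listed in the conclusions of \cite{MS16} is to characterize metastability by a comparison of two times.

The comparison $R_*\ll T$ is sufficient for thermalization, but it is not necessary. A CSQST cannot occur until every point of $A$ has become reachable, however irrelevant that point is. In subsection \ref{examples} we give a birth-and-death chain that thermalizes in a bounded time, but for which the first term of \eqref{MS} vanishes up to times much larger than $T$. A second obstruction is that a non-reversible chain may circulate in its well and remember its phase until it exits.

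The following heuristic suggests a remedy. To know the law of $\tau_G$ we do not need the chain to become exactly quasi-stationary. It is enough that it join a trajectory of the quasi-stationary chain. Nor do the two clocks have to agree, since a discrepancy of $L$ steps changes a geometric tail only by a factor $\lambda^{\pm L}$. We therefore replace $\delta_\alpha$ by a \emph{random} shift $\delta_\alpha+\eta$ with $|\eta|\le L$, and we call $L$ the lag.

This leads to the following results.
\begin{enumerate}
\item We obtain an exact formula for the joint law of the hitting time and the hitting point. It contains \eqref{MS} as a special case. Already with $L=0$, both error terms can be made no larger than those of \eqref{MS}, for every $\alpha$ and $t$.
\item With a positive lag the errors are governed by a time $R\le R_*$, which may stay bounded while $R_*$ is of order $T\to\infty$. If $R\le T/64$ then, for all $\alpha$ and $t$, with absolute constants,
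\[
\P(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}\big(1+O(R/T)\big)+O\big(e^{-t/(30R)}\big).
\]
The order $R/T$ is optimal.
\item The comparison $R\ll T$ is necessary and sufficient for thermalization uniformly in the starting point.
\item Up to an absolute constant, \eqref{AB} holds without reversibility. In particular the logarithm in the bound of \cite{A} can be removed.
\end{enumerate}

Several of our tools come from the theory of chains without absorption. The case $L=0$ is the maximal coupling of Griffeath \cite{Gri} and Pitman \cite{Pit}, transposed to the absorbed chain. Coupling at different times, and its link with Ces\`aro averages, is the shift-coupling of Aldous and Thorisson \cite{AT}. The equivalence between occupation discrepancies and hitting times of large sets has its model in \cite{ALW}; see also \cite{Oli,PS}. For non-reversible chains we use the relaxation time of Chatterjee \cite{Cha}, and a related notion based on time averaging is due to Hermon \cite{Her}. Our main addition is a shift-coupling with bounded shift that is weighted by $\lambda^\eta$. With this weight the coupling can be iterated in the presence of absorption without accumulating errors.

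\bigskip
{\bf Outline of the paper.} Subsection \ref{setting} fixes the notation, subsection \ref{localR} introduces $R$, and subsection \ref{results} states the results. The new times are constructed in Section \ref{sQST}, and the representation formula is proved in Section \ref{sRep}. Section \ref{sChar} contains the characterization of metastability and two examples. Section \ref{sStat} treats the stationary chain, and Section \ref{sEnd} discusses what remains open.

\subsection{General setting and definitions}\label{setting}

\begin{itemize}
\item {\bf Process:} $(X_t)_{t\in\mathbb N}$ is a Markov chain with transition matrix $P$ on a countable set $\cX$. A superscript indicates the starting point or measure. For $B\subset\cX$ we put $\tau_B=\min\{t\ge0:X_t\in B\}$. The target $G$ is absorbing (except in Theorem \ref{stat}) and is reached almost surely from every point. The set $A=\cX\setminus G$ has at least two points, $Q$ is the restriction of $P$ to $A$, and $Y=X_{\tau_G}$ is the hitting point. For a signed measure $\xi$ and a function $f$ on $A$ we write $\xi(f)=\sum_x\xi(x)f(x)$, $\|\xi\|_1=\sum_x|\xi(x)|$ and $\osc f=\sup f-\inf f$.

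\item {\bf Quasi-stationary measure:} $\mu^*$ is a probability measure on $A$ with $\mu^*Q=\lambda\mu^*$, where $0<\lambda<1$, and $T=(1-\lambda)^{-1}$. A prime marks the chain started from $\mu^*$, as in $X'$, $\tau'_G$, $Y'$. If $\omega$ is the law of $Y'$, the Markov property gives
\begin{equation}\label{geo}
\P(\tau'_G>t,\ Y'\in D)=\lambda^t\omega(D),\qquad t\ge0,\ D\subset G .
\end{equation}

\item {\bf Time shift:} $\gamma\ge0$ is a function on $A$ with $Q\gamma=\lambda\gamma$ and $\mu^*(\gamma)=1$. An initial distribution is a probability measure $\alpha$ on $A$ with $\alpha(\gamma)<\infty$. As in \cite{MS16}, its time shift $\delta_\alpha\in(-\infty,+\infty]$ is defined by $\lambda^{\delta_\alpha}=\alpha(\gamma)$.

\item {\bf Randomized stopping times:} these are stopping times, possibly infinite, of the filtration generated by the chain and by auxiliary variables that are independent of the chain and known at time $0$.
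\end{itemize}

We take $\mu^*$ and $\gamma$ as given. They exist when $A$ is finite and $Q$ is irreducible. Their existence also follows from a time comparison alone, by Proposition \ref{crit}(a) and the end of the next subsection.

\subsection{The local relaxation time $R$}\label{localR}

Let $\Gamma=\sum_{t\ge0}Q^t$ be the Green kernel, $h(x)=\Gamma\one(x)=\E\tau^x_G$ and $\bar T=\sup_A h$. Whenever the quantities of this subsection are used we assume $\bar T<\infty$, which is automatic if $A$ is finite. For a probability measure $m$ on $A$ let $Z_mf=\Gamma f-m(f)h$ and
\[
R(m):=\sup_{x\in A,\,B\subset A}|Z_m\one_B(x)|
=\sup_{x\in A,\,B\subset A}\Big|\E\sum_{t<\tau^x_G}\big(\one_B(X^x_t)-m(B)\big)\Big| .
\]
We write $Z=Z_{\mu^*}$ and call $R:=R(\mu^*)$ the \emph{local relaxation time}. It is the largest amount by which the mean time spent in a set can differ from its quasi-stationary share of the mean lifetime.

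We shall use three elementary bounds:
\begin{equation}\label{elem}
\|Z_mf\|_\infty\le R(m)\osc f,\qquad R(m)\ge\tfrac14,\qquad \bar T\le 2m(h)+2R(m).
\end{equation}
The first holds because each row of $Z_m$ has total mass zero. For the second, choose $x$ with $m(x)\le1/2$ and evaluate $(I-Q)Z_m\one_x=\one_x-m(x)$ at $x$. For the third, take the supremum over $x$ in
\[
\tfrac12h(x)^2\le\tfrac12\E\big[\tau^x_G(\tau^x_G+1)\big]=\Gamma h(x)\le m(h)\bar T+R(m)\bar T .
\]
Moreover, for a bounded $f$ and a randomized stopping time $\sigma$, the Markov property gives
\begin{equation}\label{dynkin}
\alpha\Gamma f=\E\sum_{t<\sigma\wedge\tau^\alpha_G}f(X^\alpha_t)+\beta\Gamma f,
\qquad \beta(y):=\P(\sigma<\infty,\ X^\alpha_\sigma=y),\quad y\in A .
\end{equation}

Finally, suppose that $R\le T/64$. Since $\mu^*\Gamma=T\mu^*$, the operator $\Gamma$ preserves the bounded functions of zero $\mu^*$-mean. On these it equals $Z$, and so has norm at most $2R<T$. The function $h/T-\one$ is one of them. Hence the non-negative functions $(\Gamma/T)^n\one$ converge uniformly, and their limit is the unique bounded solution of $\Gamma\gamma=T\gamma$ with $\mu^*(\gamma)=1$. For bounded functions this equation is equivalent to $Q\gamma=\lambda\gamma$. When $R\le T/64$, the symbol $\gamma$ always denotes this solution.

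\subsection{Main results}\label{results}

\begin{definition}\label{defQST}
Let $L\ge0$ be an integer. A randomized stopping time $\sigma$ for $X^\alpha$ is a \emph{quasi-stationary time (QST) with lag $L$} if there exist a randomized stopping time $\sigma'$ for $X'$ and an integer random variable $\eta$, known at time $\sigma'$, such that $|\eta|\le L$, $\sigma'+\eta\ge0$ and
\begin{equation}\label{QST}
\P(X^\alpha_t=y,\ \sigma=t)=\E\big[\lambda^{\delta_\alpha+\eta}\,;\ \sigma'+\eta=t,\ X'_{\sigma'}=y\big],
\qquad y\in A,\ t\ge0 .
\end{equation}
We regard $(\sigma',\eta)$ as part of the data. The \emph{remainder} and the \emph{cost} of the QST are
\[
r(t):=\P(\sigma\wedge\tau^\alpha_G>t)+\lambda^{\delta_\alpha}\P(\sigma'\wedge\tau'_G>t)\quad(t\in\mathbb Z),
\qquad C_\alpha:=\sum_{t\ge0}r(t).
\]
\end{definition}

The minimal CSQST of \cite{MS16} satisfies
\[
\P(X^\alpha_t=y,\ \tau^\alpha_*=t)=\lambda^{t+\delta_\alpha}\mu^*(y)\big(\tilde s^\alpha(t-1)-\tilde s^\alpha(t)\big),\qquad \tilde s^\alpha(-1):=1 .
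\]
It is therefore a QST with lag $0$ in which $\sigma'$ is \emph{independent} of $X'$, with $\P(\sigma'>t)=\tilde s^\alpha(t)$. Our first theorem shows what is gained by dropping these two restrictions.

\begin{theorem}\label{exist}
\begin{enumerate}
\item[(a)] For every initial distribution $\alpha$ there is a QST with lag $0$ such that, for all $t\ge0$,
\begin{align*}
\P(\sigma\wedge\tau^\alpha_G>t)&=\sum_{y\in A}\big(\alpha Q^t(y)-\lambda^{t+\delta_\alpha}\mu^*(y)\big)_+,\\
\lambda^{\delta_\alpha}\P(\sigma'\wedge\tau'_G>t)&=\sum_{y\in A}\big(\lambda^{t+\delta_\alpha}\mu^*(y)-\alpha Q^t(y)\big)_+ .
\end{align*}
No QST with lag $0$ gives a smaller value to either quantity.
\item[(b)] If $R\le T/64$, then $\gamma\le4/3$, and for every $\alpha$ there is a QST with
\[
L<16R,\qquad C_\alpha\le100R,\qquad r(t)\le5e^{-t/(30R)}\quad\text{for all }t\in\mathbb Z .
\]
\item[(c)] Conversely, if every starting point $x\in A$ has a QST with lag at most $T/3$ and cost $C_x$, then $\sup_xC_x\ge R/2$.
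\end{enumerate}
\end{theorem}

The main result of the paper is the following representation formula.

\begin{theorem}\label{main}
For every initial distribution $\alpha$, every QST with lag $L$, every $D\subset G$ and every $t\ge0$,
\begin{align}
\P(\tau^\alpha_G>t,\ Y^\alpha\in D)
&=\E\big[\lambda^{\delta_\alpha+\eta}\,;\ \sigma'\le t-\eta<\tau'_G,\ Y'\in D\big]\notag\\
&\qquad+\P(\sigma\wedge\tau^\alpha_G>t,\ Y^\alpha\in D),\label{rep}\\
\P(Y^\alpha\in D)
&=\E\big[\lambda^{\delta_\alpha+\eta}\,;\ \sigma'<\tau'_G,\ Y'\in D\big]
+\P(\tau^\alpha_G\le\sigma,\ Y^\alpha\in D).\label{exit}
\end{align}
Consequently
\begin{equation}\label{sandwich}
\omega(D)\lambda^{t+\delta_\alpha+2L}-r(t-L)\le\P(\tau^\alpha_G>t,\ Y^\alpha\in D)\le\omega(D)\lambda^{t+\delta_\alpha-2L}+r(t).
\end{equation}
In particular, if $R\le T/64$, then for all $\alpha$, $D$ and $t$,
\begin{equation}\label{estimate}
\Big|\P(\tau^\alpha_G>t,\ Y^\alpha\in D)-\omega(D)\lambda^{t+\delta_\alpha}\Big|
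\le64\,\frac RT\,\omega(D)\lambda^{t+\delta_\alpha}+10\,e^{-t/(30R)} .
\end{equation}
\end{theorem}

For $L=0$ and $D=G$, formula \eqref{rep} reads
\[
\P(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}\big(1-\P(\sigma'>t\mid\tau'_G>t)\big)+\P(\sigma\wedge\tau^\alpha_G>t).
\]
With the minimal CSQST this is \eqref{MS}, and \eqref{exit} becomes the formula of \cite{MS16} for the hitting point. With the time of Theorem \ref{exist}(a), the supremum $\sup_ys^\alpha(t,y)$ in \eqref{MS} is replaced by the average $\sum_y\mu^*(y)s^\alpha(t,y)_+$, and the last term can only decrease. Every bound on the error terms of \eqref{MS}, including those of \cite{MS19}, thus remains valid for the new ones.

Estimate \eqref{estimate} applies also when \eqref{MS} gives no information, and it does not deteriorate at large times. Indeed $-\log\lambda\le1/(T-1)\le1/(60R)$ by \eqref{elem}, so that if $\alpha(\gamma)>0$,
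\begin{equation}\label{relative}
\Big|\frac{\P(\tau^\alpha_G>t)}{\lambda^{t+\delta_\alpha}}-1\Big|\le64\,\frac RT+10\,\lambda^{-\delta_\alpha}e^{-t/(60R)} .
\end{equation}
Subsection \ref{examples} shows that neither the term of order $R/T$ nor a lag of order $R$ can be avoided.

To state the characterization of metastability, define
\[
H:=\sup_{x\in A}\ \sup_{B:\,\mu^*(B)\ge1/4}\E\tau^x_{B\cup G},\qquad
\Theta:=\sup_{x\in A,\,B\subset A}\E\max_{t\le\tau^x_G}\Big|\sum_{u<t}\big(\one_B(X^x_u)-\mu^*(B)\big)\Big| .
\]
The condition $\Theta\ll T$ is a form of the thermalization property of \cite{CGOV}, uniform in the starting point. If $\Theta\ll W\ll T$, then for each $B$, with high probability, all the averages of $\one_B$ over windows of length $W$ before $\tau_G$ are close to $\mu^*(B)$.

\begin{theorem}\label{char}
We have
\[
\tfrac18H\le R\le\tfrac32H,\qquad R\le\Theta\le R+4\sqrt{R(T+R)} .
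\]
For a sequence of chains the following are equivalent:
\begin{enumerate}
\item[(i)] $R=o(T)$;
\item[(ii)] recurrence to large sets: $H=o(T)$;
\item[(iii)] thermalization: $\Theta=o(T)$;
\item[(iv)] there are QSTs with lag and cost $o(T)$, uniformly in the starting point.
\end{enumerate}
\end{theorem}

The hypothesis $R\le T/64$ can be checked without knowing any eigenvector, and it follows from several of the usual metastability hypotheses.

\begin{proposition}\label{crit}
Let $\bar T<\infty$.
\begin{enumerate}
\item[(a)] If $R(m)\le\bar T/25$ for some probability measure $m$ on $A$, then there exists a quasi-stationary measure with $T\ge\bar T/4$ and $R\le5R(m)$.
\item[(b)] For every $x_0\in A$ there is $m$ with $R(m)\le\sup_x\E\tau^x_{\{x_0\}\cup G}$.
\item[(c)] For any choice of CSQSTs, $R\le\sup_x\E(\tau^x_*\wedge\tau^x_G)$. In particular $R\le R_*$.
\item[(d)] If $A$ is finite and $\lambda,\lambda_2,\dots,\lambda_{|A|}$ are the eigenvalues of $Q$ with algebraic multiplicity, then $R\le\sum_{i\ge2}(1-\lambda_i)^{-1}$.
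\end{enumerate}
\end{proposition}

From the invariant measure, the time shift and the transient term in \eqref{relative} can be dropped, and an $L^2$ relaxation time is enough. For an irreducible $P$ on a finite set, let $1/\trel$ be the second smallest singular value of $I-P$ on $L^2(\pi)$, as in \cite{Cha}. Equivalently, $\trel$ is the best constant in
\[
\|f-\pi(f)\|_{L^2(\pi)}\le\trel\,\|(I-P)f\|_{L^2(\pi)} .
\]
For a reversible chain it is the usual relaxation time. One always has $\trel\le8\tmix$, where $\tmix$ is the total variation mixing time at level $1/4$ (see Section \ref{sStat}).

\begin{theorem}\label{stat}
Let $P$ be irreducible on a finite set $\cX$ and let $\emptyset\ne G\subsetneq\cX$. Let $\lambda$ be the spectral radius of $Q$, $T=(1-\lambda)^{-1}$ and $M=\E\tau^\pi_G$. If $\trel\le\max(T,M)/200$, then
\begin{equation}\label{statmult}
\Big|\frac{\P(\tau^\pi_G>t)}{\lambda^t}-1\Big|\le20\,\frac{\trel}T\quad\text{for all }t\ge0,
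\qquad\text{and}\qquad|M-T|\le20\,\trel .
\end{equation}
With no assumption on $\trel$,
\begin{equation}\label{statadd}
\sup_{t\in\mathbb N}\big|\P(\tau^\pi_G>t)-e^{-t/M}\big|\le200\,\frac{\trel}M .
\end{equation}
\end{theorem}

The order $\trel/T$ is attained at $t=0$ by independent samples from $\pi$, for which $\trel=1$ and $T=1/\pi(G)$.

\section{Quasi-stationary times with a lag (QST)}\label{sQST}

We divide time into blocks. In each block both chains are inspected once, at a random time, and the common part of their suitably weighted laws is stopped. The two unstopped parts enter the next block at the same instant, so the shifts do not add up.

\subsection{Construction by blocks}

Fix an integer $\ell\ge1$ and put
\[
\Lambda=\sum_{u=0}^{\ell-1}\lambda^u,\qquad w_u=\frac{\lambda^u}\Lambda\quad(0\le u<\ell),\qquad S=\frac1\Lambda\sum_{u=0}^{\ell-1}Q^u .
\]
Note that $S\gamma=\gamma$. Block $n\ge0$ consists of the times $n\ell,\dots,(n+1)\ell-1$. Suppose the stopping rules have been defined in the earlier blocks. They determine the measures on $A$
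\[
a_n(y)=\P(X^\alpha_{n\ell}=y,\ \sigma\ge n\ell),\qquad
b_n(y)=\lambda^{\delta_\alpha}\P(X'_{n\ell}=y,\ \sigma'\ge n\ell),
\]
with $a_0=\alpha$ and $b_0=\lambda^{\delta_\alpha}\mu^*$. Let $\bar a_n=a_nS$, $\bar b_n=b_nS$ and $k_n=\bar a_n\wedge\bar b_n$. We use the convention $0/0=0$.

In block $n$, draw $U$ with law $w$, independently of everything else. If $X^\alpha$ has not yet been stopped and $X^\alpha_{n\ell+U}=y\in A$, set $\sigma=n\ell+U$ with probability $k_n(y)/\bar a_n(y)$. Define $\sigma'$ in the same way, with $\bar b_n$ in place of $\bar a_n$. A chain that is never stopped has stopping time $+\infty$.

Neither chain stops at $y$ in block $n$ if $k_n(y)=0$. If $k_n(y)>0$, then
\[
p_n(u|y)=\frac{a_nQ^u(y)}{\Lambda\,\bar a_n(y)},\qquad p'_n(v|y)=\frac{b_nQ^v(y)}{\Lambda\,\bar b_n(y)}
\]
are probability distributions on $\{0,\dots,\ell-1\}$, and
\begin{align}
\P(X^\alpha_{n\ell+u}=y,\ \sigma=n\ell+u)&=\lambda^u\,p_n(u|y)\,k_n(y),\label{stop1}\\
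\lambda^{\delta_\alpha}\P(X'_{n\ell+v}=y,\ \sigma'=n\ell+v)&=\lambda^v\,p'_n(v|y)\,k_n(y).\label{stop2}
\end{align}
When $\sigma'=n\ell+v$ and $X'_{\sigma'}=y$, draw $u$ from $p_n(\cdot|y)$ and set $\eta=u-v$. Set $\eta=0$ if $\sigma'=\infty$. Then $\sigma'+\eta$ lies in the same block as $\sigma'$, and by \eqref{stop2}
\begin{align*}
\E\big[\lambda^{\delta_\alpha+\eta};\ \sigma'+\eta=n\ell+u,\ X'_{\sigma'}=y\big]
&=\sum_{v<\ell}\lambda^{u-v}\,\lambda^vp'_n(v|y)k_n(y)\,p_n(u|y)\\
&=\lambda^up_n(u|y)k_n(y).
\end{align*}
Comparing with \eqref{stop1}, we see that $\sigma$ is a QST with lag $L=\ell-1$.

We now follow the unstopped mass. Let $e_{n,u}(y)=a_nQ^u(y)\big(1-k_n(y)/\bar a_n(y)\big)$. Then
\[
\sum_{u<\ell}e_{n,u}=\Lambda(\bar a_n-k_n),\qquad a_{n+1}=\sum_{u<\ell}w_u\,e_{n,u}Q^{\ell-u}.
\]
Since $w_u\lambda^{\ell-u}=\lambda^\ell/\Lambda$, we get $a_{n+1}(\gamma)=\lambda^\ell\big(a_n(\gamma)-k_n(\gamma)\big)$, and the same relation holds for $b_n$. The definition of $\delta_\alpha$ says that $a_0(\gamma)=b_0(\gamma)$. Hence
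\begin{equation}\label{balance}
(a_n-b_n)(\gamma)=0\qquad\text{for all }n .
\end{equation}
Moreover, since $w_u\le1/\Lambda$,
\begin{equation}\label{left}
\P\big(\sigma\wedge\tau^\alpha_G>(n+1)\ell-1\big)=\sum_{u<\ell}w_u\,e_{n,u}Q^{\ell-1-u}\one\le(\bar a_n-k_n)(A),
\end{equation}
with equality if $\ell=1$. The analogous bound holds for $X'$, and adding the two gives
\begin{equation}\label{onestep}
r\big((n+1)\ell-1\big)\le\|(a_n-b_n)S\|_1 .
\end{equation}

\subsection{Proof of Theorem \ref{exist}}

(a) Take $\ell=1$. Then $S=I$ and $a_{n+1}-b_{n+1}=(a_n-b_n)Q$, so $a_t-b_t=\alpha Q^t-\lambda^{t+\delta_\alpha}\mu^*$. The two identities are the equality case of \eqref{left} and of its analogue for $X'$.

For any QST with lag $0$, \eqref{QST} and the Markov property give, for $y\in A$,
\[
\P(X^\alpha_t=y,\ \sigma\le t)=\lambda^{\delta_\alpha}\P(X'_t=y,\ \sigma'\le t).
\]
This common value is at most $\min\{\alpha Q^t(y),\lambda^{t+\delta_\alpha}\mu^*(y)\}$, which proves minimality.

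\medskip
(b) We need the following contraction property.

\begin{lemma}\label{contract}
Let $R\le T/64$ and $\ell=\lceil16R\rceil$. Then $\gamma\le4/3$, and $\|\xi S\|_1\le\frac12\|\xi\|_1$ for every finite signed measure $\xi$ on $A$ with $\xi(\gamma)=0$.
\end{lemma}

\begin{proof}
From $\lambda^u\ge1-u/T$ and $\ell-1<T/4$ we get $\Lambda\ge7\ell/8\ge14R$. If $g$ is bounded and $\mu^*(g)=0$, then $\Lambda Sg=(I-Q^\ell)\Gamma g=(I-Q^\ell)Zg$. So by \eqref{elem},
\begin{equation}\label{Sg}
\|Sg\|_\infty\le\frac{2R}\Lambda\osc g\le\frac17\osc g .
\end{equation}
Taking $g=\gamma-\one$ gives $\gamma=S\one+Sg\le\frac87+\frac17\|\gamma\|_\infty$. As $\gamma$ is bounded, $\|\gamma\|_\infty\le4/3$.

Now let $|f|\le1$ and $g=f-\mu^*(f)\gamma$. Then $\mu^*(g)=0$ and $\osc g\le10/3$. Since $\xi S\gamma=\xi(\gamma)=0$, \eqref{Sg} gives $|\xi Sf|=|\xi Sg|\le\frac{10}{21}\|\xi\|_1$.
\end{proof}

Use the construction with this $\ell$. Then $L<16R$, and $\ell\le20R$ because $R\ge1/4$. We have $\|a_n-b_n\|_1\le a_n(A)+b_n(A)\le r(n\ell-1)$. By \eqref{balance}, \eqref{onestep} and Lemma \ref{contract},
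\[
r\big((n+1)\ell-1\big)\le\tfrac12\,r(n\ell-1),\qquad n\ge0 .
\]
The function $r$ is non-increasing and equals $1+\lambda^{\delta_\alpha}\le7/3$ at negative times. Therefore, for $t\ge0$,
\[
r(t)\le\tfrac73\,2^{-\lfloor(t+1)/\ell\rfloor}\le\tfrac{14}3\,2^{-t/(20R)}\le5e^{-t/(30R)} .
\]
The final bound is trivial for $t<0$. Summing the first bound gives $C_\alpha\le\frac{14}3\ell\le100R$.

\medskip
(c) Fix $x\in A$ and $B\subset A$, and let $f=\one_B-\mu^*(B)$. Then $|f|\le1$, $\Gamma f=Z\one_B$ and $\mu^*\Gamma f=0$. For $y\in A$ put
\[
\beta(y)=\P(\sigma<\infty,\ X^x_\sigma=y),\qquad\beta'(y)=\gamma(x)\,\P(\sigma'<\infty,\ X'_{\sigma'}=y).
\]
Summing \eqref{QST} over $t$ shows that $\lambda^L\beta\le\beta'\le\lambda^{-L}\beta$. Since $\lambda^L\ge1-L/T\ge2/3$, we obtain $\|\beta-\beta'\|_1\le1/2$. Apply \eqref{dynkin} to $(X^x,\sigma)$ and to $(X',\sigma')$, multiply the second identity by $\gamma(x)$, and subtract:
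\[
|Z\one_B(x)|\le C_x+|(\beta-\beta')Z\one_B|\le C_x+R/2 .
\]
Taking the supremum over $x$ and $B$ concludes the proof. \qed

\section{Representation formula for $\tau^\alpha_G$ with a QST}\label{sRep}

We turn to the proof of Theorem \ref{main}. Let $F_y(s)=\P(\tau^y_G>s,\ Y^y\in D)$. By the Markov property at $\sigma$, then \eqref{QST}, then the Markov property at $\sigma'$,
\begin{align*}
\P(\sigma\le t<\tau^\alpha_G,\ Y^\alpha\in D)
&=\sum_{u=0}^t\sum_{y\in A}\P(X^\alpha_u=y,\ \sigma=u)\,F_y(t-u)\\
&=\E\big[\lambda^{\delta_\alpha+\eta}F_{X'_{\sigma'}}(t-\eta-\sigma')\,;\ \sigma'+\eta\le t,\ X'_{\sigma'}\in A\big]\\
&=\E\big[\lambda^{\delta_\alpha+\eta}\,;\ \sigma'\le t-\eta<\tau'_G,\ Y'\in D\big]=:J .
\end{align*}
The last step uses that $\eta$ is known at time $\sigma'$. Adding the contribution of $\{\sigma>t\}$ gives \eqref{rep}. The same computation, with $\P(Y^y\in D)$ in place of $F_y(t-u)$ and the sum over all $u\ge0$, gives \eqref{exit}.

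Since $|\eta|\le L$, equation \eqref{geo} yields
\[
J\le\lambda^{\delta_\alpha-L}\,\P(\tau'_G>t-L,\ Y'\in D)\le\omega(D)\lambda^{t+\delta_\alpha-2L}.
\]
This holds also for $t<L$, because then $\lambda^{t-L}\ge1$. In the other direction,
\begin{align*}
J&\ge\lambda^{\delta_\alpha+L}\,\P(\sigma'\le t-L,\ \tau'_G>t+L,\ Y'\in D)\\
&\ge\omega(D)\lambda^{t+\delta_\alpha+2L}-\lambda^{\delta_\alpha}\P(\sigma'\wedge\tau'_G>t-L).
\end{align*}
These two bounds and \eqref{rep} prove \eqref{sandwich}.

If $R\le T/64$, take the QST of Theorem \ref{exist}(b). Then $\lambda^{2L}\ge1-32R/T\ge1/2$, and hence $\lambda^{-2L}\le1+64R/T$. Also
\[
r(t)\le r(t-L)\le5e^{16/30}e^{-t/(30R)}\le10\,e^{-t/(30R)} .
\]
Thus \eqref{estimate} follows from \eqref{sandwich}. \qed

\section{Metastability as a time comparison}\label{sChar}

\subsection{Proof of Theorem \ref{char}}

For $B\subset A$ let $f=\one_B-\mu^*(B)$ and $g=\Gamma f=Z\one_B$ on $A$, and extend both by zero to $G$. Then $|f|\le1$, $|g|\le R$ and $\mu^*(g)=0$.

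Apply \eqref{dynkin} with $\sigma=\tau_B$. Since $f=-\mu^*(B)$ on $A\setminus B$, we get $\mu^*(B)\,\E\tau^x_{B\cup G}\le2R$. Hence $H\le8R$.

Markov's inequality for $g+R\ge0$ shows that $B_0=\{y\in A:g(y)\le R/3\}$ has $\mu^*(B_0)\ge1/4$. So \eqref{dynkin} with $\sigma=\tau_{B_0}$ gives $g\le H+R/3$. Replacing $B$ by $A\setminus B$ changes the sign of $g$. Therefore $R\le H+R/3$, that is, $R\le\frac32H$.

The bound $R\le\Theta$ is immediate. For the other one let $W_t=\sum_{u<t}f(X^x_u)$. Expanding the square and using the Markov property and \eqref{elem},
\[
\E W_\infty^2\le2\,\E\sum_{u\ge0}f(X^x_u)\sum_{v\ge u}f(X^x_v)=2\,\Gamma(fg)(x)\le2R\bar T\le4R(T+R).
\]
The process $W_t+g(X^x_t)=\E[W_\infty\mid X^x_0,\dots,X^x_t]$ is a martingale. By Doob's $L^2$ inequality, $\E\sup_t|W_t|\le R+4\sqrt{R(T+R)}$.

These inequalities show that (i), (ii) and (iii) are equivalent. Parts (b) and (c) of Theorem \ref{exist} show that (i) is equivalent to (iv). \qed

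\subsection{Proof of Proposition \ref{crit}}

(a) We use the renewal map of \cite{FKMP},
\[
\Phi(\mu)=\frac{\mu\Gamma}{\mu(h)}=m+\frac{\mu Z_m}{\mu(h)},
\]
on the set $\mathcal C$ of probability measures on $A$ with $\mu(h)\ge\bar T/4$. This set is non-empty and complete for the total variation norm $\|\cdot\|=\frac12\|\cdot\|_1$. Write $\rho=R(m)$. For $\mu\in\mathcal C$ we have $\|\Phi(\mu)-m\|\le4\rho/\bar T$. By \eqref{elem},
\[
\Phi(\mu)(h)\ge m(h)-4\rho\ge\bar T/2-5\rho\ge\bar T/4,
\]
so $\Phi$ maps $\mathcal C$ into itself. For $\mu,\nu\in\mathcal C$,
\[
\|\Phi(\mu)-\Phi(\nu)\|\le\frac{\|(\mu-\nu)Z_m\|}{\mu(h)}+\rho\,\frac{|\mu(h)-\nu(h)|}{\mu(h)\nu(h)}
\le\frac{8\rho+16\rho}{\bar T}\,\|\mu-\nu\|\le\frac{24}{25}\,\|\mu-\nu\| .
\]
Thus $\Phi$ has a fixed point $\mu^*$, and $\mu^*\Gamma=T\mu^*$ with $T=\mu^*(h)\ge\bar T/4\ge25\rho/4>1$. From $\Gamma=I+\Gamma Q$ we get $\mu^*Q=(1-1/T)\mu^*$. Finally $R\le\rho+\bar T\|\mu^*-m\|\le5\rho$.

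(b) Take $m=\Gamma(x_0,\cdot)/h(x_0)$. Then $f=\one_B-m(B)$ satisfies $\Gamma f(x_0)=0$, and the claim follows from \eqref{dynkin} with $\sigma=\tau_{\{x_0\}}$.

(c) For $\sigma=\tau^x_*$, the measure $\beta$ in \eqref{dynkin} is a multiple of $\mu^*$. So $\beta\Gamma f=0$ for $f=\one_B-\mu^*(B)$, and the claim follows.

(d) By \eqref{dynkin},
\[
Z(x,y)=-\mu^*(y)\,\E\tau^x_{\{y\}\cup G}+\P(\tau^x_{\{y\}}<\tau^x_G)\,Z(y,y).
\]
If $Z(y,y)=\Gamma(y,y)-h(y)\mu^*(y)$ were negative, we would have $\mu^*(y)>0$ and $Z(\cdot,y)\le0$, contradicting $\mu^*Z=0$. Hence $Z(y,y)\ge\max\{0,Z(x,y)\}$. As the rows of $Z$ sum to zero, $R\le\operatorname{tr}Z=\operatorname{tr}\Gamma-T=\sum_{i\ge2}(1-\lambda_i)^{-1}$. \qed

\subsection{Two examples}\label{examples}

{\bf A metastable chain with no short CSQST.} Let $A=\{0,\dots,n\}$ and $q=n^{-1/2}$. From $0$ the chain moves to $1$ with probability $q$, and otherwise stays at $0$. From $i\ge1$ it moves to each neighbour in $A$ with probability $1/4$, and otherwise to $G$. The matrix $Q$ is primitive and reversible.

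Every step from $A\setminus\{0\}$ leads to $G$ with probability at least $1/2$. Hence $\sup_x\E\tau^x_{\{0\}\cup G}\le2$ and $1/q\le\bar T\le2/q+2$. For large $n$, Proposition \ref{crit} gives $R\le10$ and $T\ge\sqrt n/4$. So \eqref{estimate} holds with a relative error $O(n^{-1/2})$ and an additive error at most $10e^{-t/300}$.

On the other hand $\mu^*(n)>0$, while $\P(X^0_t=n)=0$ for $t<n$. Therefore $\tilde s^{\,0}(t)=1$, and the first term of \eqref{MS} vanishes, up to the time $n$, which is of order $T^2$. By \eqref{CSQST}, every CSQST satisfies $\tau^0_*\wedge\tau^0_G\ge n\wedge\tau^0_G$. Since $h(0)\ge\bar T-2$,
\[
R_*\ge\E(n\wedge\tau^0_G)\ge h(0)-\bar T\,\P(\tau^0_G>n)\ge\bar T-2-\bar T^2/n\ge T-O(1).
\]

\medskip\noindent
{\bf Optimality of the error and of the lag.} Let $A=\{0,\dots,n-1\}$ with $n\ge2$. From $i<n-1$ the chain moves to $i+1$. From $n-1$ it moves to $G$ with probability $q$, and otherwise to $0$. Then $\lambda^n=1-q$ and $H\le n$. Hence $R\le3(n-1)$, and $R\le T/64$ for small $q$. We have
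\[
\lambda^{-t}\,\P(\tau^0_G>t)=\lambda^{-(t\bmod n)} .
\]
This quantity oscillates forever by the factor $\lambda^{-(n-1)}\ge1+R/(3T)$. So, whatever time shift is used, the term $R/T$ in \eqref{estimate} cannot be replaced by one of smaller order. Moreover, by \eqref{sandwich}, any QST from $0$ with $r(t)=o(\lambda^t)$ has $4L\ge n-1$, and so $L\ge R/12$.

\section{First hitting from the invariant measure}\label{sStat}

It remains to prove Theorem \ref{stat}. We again average over a block of times, now in $L^2(\pi)$. Norms, scalar products and variances refer to $\pi$, and functions on $A$ are extended by zero. Since $\|I-P\|\le2$, we have $\trel\ge1/2$. Let $K=\lceil4\trel\rceil-1$, so that $1\le K<4\trel$.

A function $f$ with $\pi(f)=0$ can be written as $(I-P)g$ with $\|g\|\le\trel\|f\|$. As in \cite{Cha}, it follows that
\[
\Big\|\frac1{K+1}\sum_{j=0}^KP^jf\Big\|=\frac{\|g-P^{K+1}g\|}{K+1}\le\frac12\|f\| .
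\]
Hence, for every function $f$,
\begin{equation}\label{poincare}
\Var f\le\frac2{K+1}\sum_{j=0}^K\langle f,f-P^jf\rangle .
\end{equation}
Define
\[
v_t(y)=\P(\tau^\pi_G>t\mid X^\pi_t=y),\qquad F(t)=\pi(v_t)=\P(\tau^\pi_G>t),\qquad N(t)=\|v_t\|^2\le1 .
\]
If $f$ vanishes on $G$, then $\langle v_t,f\rangle=\pi(Q^tf)$.

\begin{lemma}\label{halve}
For every $t\ge0$ we have $N(t+K)\le\frac12\big(N(t)+F(t)^2\big)$.
\end{lemma}

\begin{proof}
Let $P^*$ be the adjoint of $P$. In the event defining $v_{t+j}$, drop the constraints at the last $j$ times. This gives $v_{t+j}\le(P^*)^jv_t$. Dropping instead those at the first $j$ times and using stationarity gives $v_{t+j}\le v_t$. So for $j\le K$,
\[
\langle v_t,P^jv_t\rangle\ge\langle v_{t+j},v_t\rangle\ge N(t+K).
\]
By \eqref{poincare}, $N(t)-F(t)^2\le2\big(N(t)-N(t+K)\big)$.
\end{proof}

\begin{lemma}\label{TM}
If $\trel\le M/200$, then $T\ge4M/5$.
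\end{lemma}

\begin{proof}
Let $\kappa_0=K/M\le1/50$. Since $(I-P)h\le1$ on $\cX$, we have $h-P^jh\le j$, and \eqref{poincare} gives $\Var(h/M)\le\kappa_0$. Put
\[
z(t)=\frac1M\sum_{u\ge t}F(u)=\frac{\pi(Q^th)}M=F(t)+\Cov(v_t,h/M).
\]
Suppose that $N(t)\le2z(t)^2$, as is the case for $t=0$. By Cauchy--Schwarz, $F(t)\le(1+\sqrt{2\kappa_0})z(t)\le1.2\,z(t)$. Therefore
\[
z(t+K)\ge z(t)-\kappa_0F(t)\ge(1-1.2\kappa_0)z(t)\ge0.976\,z(t).
\]
By Lemma \ref{halve}, $N(t+K)\le1.72\,z(t)^2\le2z(t+K)^2$. By induction, $z(nK)\ge(1-1.2\kappa_0)^n$ for all $n$. As $\lambda$ is the spectral radius of $Q$, this forces $\lambda^K\ge1-1.2\kappa_0$. Hence $K/T\le-\log\lambda^K\le\frac54\kappa_0$.
\end{proof}

Assume now that $\trel\le\max(T,M)/200$. By Lemma \ref{TM}, $\trel\le T/160$, so that $\kappa:=K/T\le1/40$. By the Perron--Frobenius theorem there is $\phi\ge0$ with $Q\phi=\lambda\phi$ and $\pi(\phi)=1$. Let $V=\Var\phi$. Since $P^j\phi\ge\lambda^j\phi\ge(1-j/T)\phi$, inequality \eqref{poincare} gives $V\le\kappa(1+V)$, and so $V\le\frac{40}{39}\kappa$.

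Set $f_t=\lambda^{-t}F(t)$ and $g_t=\lambda^{-2t}N(t)$. From $\lambda^t=\langle v_t,\phi\rangle=F(t)+\Cov(v_t,\phi)$ we obtain
\begin{equation}\label{CS}
(f_t-1)^2\le V\,(g_t-f_t^2).
\end{equation}
We need a bound on $g_t$ that is uniform in $t$. Let $b=(1-2\kappa)^{-1}$. By \eqref{CS} and Cauchy--Schwarz,
\[
f_t^2\le\Big(1+\sqrt V\sqrt{g_t-f_t^2}\Big)^2\le\frac1{1-V}+g_t-f_t^2\le b+g_t-f_t^2 .
\]
Since $\lambda^{-2K}\le b$, Lemma \ref{halve} now gives
\[
g_{t+K}\le\frac b2\,(g_t+f_t^2)\le\frac b4\,(3g_t+b).
\]
The increasing map on the right has the fixed point $b/(1-8\kappa)$, and $g_t\le b$ for $t<K$. Hence, for all $t$,
\[
g_t\le\frac b{1-8\kappa}\le\frac1{1-10\kappa}\le1+14\kappa .
\]
Let $d=|f_t-1|$. As $f_t^2\ge1-2d$, inequality \eqref{CS} gives $d^2\le\frac{40}{39}\kappa(14\kappa+2d)$. This implies $d\le5\kappa\le20\trel/T$, which is the first part of \eqref{statmult}. Multiplying by $\lambda^t$ and summing over $t$ gives the second.

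Inequality \eqref{statadd} is trivial if $\trel>M/200$. Otherwise \eqref{statmult} holds and $T\ge4M/5$. We use the elementary bounds $|\lambda^t-e^{-t/T}|\le1/T\le2\trel/T$ and $|e^{-t/T}-e^{-t/M}|\le|T-M|/\max(T,M)$. They give
\[
|F(t)-e^{-t/M}|\le22\,\frac{\trel}T+20\,\frac{\trel}M\le48\,\frac{\trel}M ,
\]
and Theorem \ref{stat} is proved. \qed

\medskip
For completeness we check that $\trel\le8\tmix$; a comparison of this kind is in \cite{Cha}. Let $k=4\tmix$ and $\Pi f=\pi(f)$. The worst total variation distance from $\pi$ at time $k$ is at most $1/16$ \cite[Chapter 4]{LPW}. So $P^k-\Pi$ has norm at most $1/8$ on $L^\infty$ and at most $2$ on $L^1(\pi)$. By interpolation its norm on $L^2(\pi)$ is at most $1/2$. Thus, if $\pi(f)=0$, then $\|f\|\le2\|f-P^kf\|\le2k\|(I-P)f\|$.

\section{Concluding remarks and future perspectives}\label{sEnd}

Allowing the time shift of \cite{MS16} to fluctuate keeps the representation formula exact and brings its error terms down to the scale $R$. By Theorem \ref{exist}(c), no QSTs with lag at most $T/3$ have a worst-case cost of smaller order.

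Theorem \ref{char} characterizes thermalization, and the exponential law then follows from Theorem \ref{main}. The exponential law alone does not imply $R\ll T$: if the absorption probability is the same at every point of $A$, then $\tau_G$ is geometric whatever the motion inside $A$.

The time $R$ is a supremum over starting points. A second well of comparable depth therefore makes it large, even if the chain started from $\alpha$ is unlikely to visit that well. Formula \eqref{rep} still holds in this case, and it would be useful to bound its remainder by a quantity that depends on $\alpha$. We have not treated continuous time or general state spaces.

The constants have not been optimized. For reversible chains \eqref{AB} and its refinement in \cite{BHT} are sharper than \eqref{statmult}, and we do not know the best constant without reversibility.

\end{document}
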